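\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bfc}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\oma}{\mathbf a}
\newcommand{\omz}{\mathbf z}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symplectic surgeries with arbitrary gluing maps]
{Symplectic surgeries along singular curves, with arbitrary gluing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a neighborhood of a negative definite pseudoholomorphic curve in a symplectic $4$--manifold can be symplectically replaced by any strong filling of the corresponding singularity link, using any orientation preserving identification of the boundaries. The curve may have arbitrary singularities. The theorems of Gay--Stipsicz and Park--Stipsicz concern orthogonal normal crossings and provide one such identification. The main step is to prove that the Milnor fillable contact structure of a $3$--manifold is unique up to isotopy and coorientation. We also construct convex neighborhoods of singular curves, and we show that the surgery theorem fails once a single negative intersection is allowed.
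\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A cut-and-paste operation on a $4$--manifold $X$ has three ingredients: a compact piece $X_1\subset X$, a replacement $Z_1$, and an orientation preserving diffeomorphism $\varphi\colon\partial Z_1\to\partial X_1$. Its result is
\[
Z_\varphi=Z_1\cup_\varphi (X-\interior X_1).
\]
When $X$ is symplectic one would like $Z_\varphi$ to be symplectic as well, since Taubes' theorem \cite{Ta} then gives information about its smooth structure. Symington \cite{Sy} proved this for the rational blowdown of Fintushel and Stern \cite{FS} along symplectic spheres.

Gay and Stipsicz \cite{GS} considered the more general case in which $X_1$ is a neighborhood of a negative definite configuration of symplectic surfaces meeting $\omega$--orthogonally, and $Z_1$ is a Milnor fiber of a normal surface singularity with the same resolution graph. Under numerical conditions on the graph they showed that $Z_\varphi$ is symplectic for a suitable $\varphi$. They conjectured that the numerical conditions are superfluous, and H.~Park and Stipsicz \cite{PS} proved this, again for a suitable $\varphi$. In both papers $\varphi$ comes from an abstract isomorphism of open books. The mapping class group of $\partial X_1$ is often infinite, however, and even the homology of $Z_\varphi$ can depend on $\varphi$ (Example~\ref{ex:gluing}). So these theorems do not decide whether a given manifold $Z_\varphi$ is symplectic.

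In this paper we remove the restriction on $\varphi$, together with the restrictions on the singular points of the configuration. We work with \emph{symplectic curves} (Definition~\ref{d:curve}). This class contains every compact connected $J$--holomorphic curve for every $\omega$--tame $J$, and every connected union of closed immersed symplectic surfaces with positive transverse double points. Regular neighborhoods of such curves are defined in Section~\ref{sec:convex}; for double points they are the usual plumbed neighborhoods. A contact structure is \emph{Milnor fillable} if it is isomorphic to the field of complex tangencies on the link of a normal surface singularity. Our main result is the following.

\begin{thm}\label{t:main}
Suppose that $C$ is a negative definite symplectic curve in a symplectic $4$--manifold $(X,\omega)$, and let $X_1$ be a regular neighborhood of $C$. Let $(Z_1,\Omega)$ be a strong symplectic filling of a Milnor fillable contact $3$--manifold, for instance a Milnor fiber of a normal surface singularity. Then for \emph{every} orientation preserving diffeomorphism $\varphi\colon\partial Z_1\to\partial X_1$, the manifold $Z_\varphi$ carries a symplectic form which equals $\omega$ on $X-\interior X_1$.
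\end{thm}

In other words, whenever the replacement can be made smoothly, the resulting manifold is symplectic. The proof has two steps. The first produces a hypersurface of contact type around $C$, without moving $C$ or deforming $\omega$.

\begin{thm}\label{t:convex}
Every neighborhood of a negative definite symplectic curve $C\subset(X,\omega)$ contains an $\omega$--convex regular neighborhood $U_C$ of $C$ such that the induced contact structure on $\partial U_C$ is Milnor fillable.
\end{thm}

\begin{rem}
For $\omega$--orthogonal normal crossings, convex neighborhoods were built in \cite{GS} and their boundaries were identified in \cite{PS}. McLean \cite{Mc} treated positive normal crossings without orthogonality; see also Li--Mak \cite{LM}. We borrow from \cite{Mc} the idea of comparing a function with logarithmic poles to a primitive of $\omega$ which wraps positively around $C$. Golla and Starkston \cite{GoS} found concave neighborhoods of singular curves of positive square. For a singular negative definite curve one could obtain \emph{some} symplectic gluing from \cite{PS} by perturbing the curve and blowing up. Theorem~\ref{t:convex} applies to the original curve and form, and its proof uses no open books.
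\end{rem}

The second step is to isotope $\varphi$ to a contactomorphism. Caubel, N\'emethi and Popescu-Pampu \cite{CNP} proved that an oriented $3$--manifold has at most one Milnor fillable contact structure up to contactomorphism. This raised the problem of determining which mapping classes preserve that structure up to isotopy; all orientation preserving ones were known to preserve the homotopy class of the unoriented plane field. See \cite[Section~5]{CNP} and \cite[Section~9]{PP}. We solve this problem. Write $\overline\xi$ for $\xi$ with the opposite coorientation.

\begin{thm}\label{t:isotopy}
Let $\xi$ and $\xi'$ be Milnor fillable contact structures on an oriented $3$--manifold $Y$.
\begin{enumerate}
\item $\xi'$ is isotopic to $\xi$ or to $\overline\xi$. In particular, every orientation preserving diffeomorphism of $Y$ is isotopic to one which preserves the plane field $\xi$.
\item $\xi$ is isotopic to $\overline\xi$ if and only if $Y$ is, as an oriented manifold, the link $S^3/G$ of $\bfc^2/G$ for a finite, possibly trivial, subgroup $G\subset SU(2)$.
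\end{enumerate}
\end{thm}

The topological input for (1) is Popescu-Pampu's theorem \cite{PP}, refining work of Neumann \cite{Ne}, that the plumbing decomposition of a link is unique up to isotopy. On a rational homology sphere an open book is determined by its binding, and there (1) can be deduced from \cite{CNP,PP}. When $b_1(Y)>0$ this breaks down, because twists along tori can fix the binding and change the pages. We interpolate instead between contact forms invariant under local circle actions, in the spirit of Lutz \cite{Lu}.

Two hypotheses on $C$ remain in Theorem~\ref{t:main}: it is negative definite, and its singular points look like those of complex curves, so that in particular its intersections are positive. The first cannot be dropped, since replacing a neighborhood of a line in $\CP^2$ by a ball gives $S^4$. The need for the second is less evident, because the signs of the intersections in a tree of surfaces do not affect the diffeomorphism type of its neighborhood. Nevertheless we have

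\begin{thm}\label{t:negative}
The manifold $X=K3\#2\overline{\CP}{}^2$ has a symplectic form and a chain of symplectic spheres of squares $-3,-2,-3$, with one positive and one negative transverse intersection point, with the following property. A neighborhood $X_1$ of the chain is diffeomorphic to the minimal resolution of the cyclic quotient singularity $\frac1{12}(1,5)$, and this singularity has a Milnor fiber $Z_1$ such that none of the manifolds $Z_\varphi$ admits a symplectic structure.
\end{thm}

Section~\ref{sec:gen} fixes definitions and recalls standard facts. Theorem~\ref{t:convex} is proved in Section~\ref{sec:convex} and Theorem~\ref{t:isotopy} in Section~\ref{sec:inv}. They are combined in Section~\ref{sec:proof} to give Theorem~\ref{t:main}. Section~\ref{sec:ex} contains an example of dependence on $\varphi$ and the proof of Theorem~\ref{t:negative}.

\section{Generalities on curves and singularities}\label{sec:gen}

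Contact structures are positive and cooriented. A $2$--form $\omega$ \emph{tames} a complex structure $J$ if $\omega(u,Ju)>0$ for all $u\neq0$. We put $d^c\psi=-d\psi\circ J$, so that $d\psi+i\,d^c\psi=2\partial\psi$, and $\R^+=(0,\infty)$. A compact symplectic $4$--manifold is \emph{convex}, or a \emph{strong filling}, if near the boundary its symplectic form has a primitive which restricts to a positive contact form on the boundary.

\begin{defn}\label{d:curve}
A \emph{symplectic curve} in $(X,\omega)$ is a compact connected set $C\subset\interior X$ which is a smooth symplectic surface outside a finite set $P\subset C$ and satisfies the following condition. Each $p\in P$ is the center of a $C^1$ chart with values in $\bfc^2$ in which $C$ is a complex analytic curve and $\omega_p$ tames the standard complex structure.
\end{defn}

By the theorem of Micallef and White (\cite{MW}, \cite[Theorem~E.1.1]{MS}), every point of a $J$--holomorphic curve is the center of a $C^1$ chart, with complex linear derivative at the center, in which the curve is complex analytic. So compact connected $J$--holomorphic curves are symplectic curves when $\omega$ tames $J$.

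A positive transverse double point of symplectic surfaces also satisfies the definition. Indeed, split $T_pX=\bfc\oplus\bfc$ into the two tangent planes, with coordinates $x,y$, so that $\omega_p=\omega_{\rm std}+B$, where $B$ is a real bilinear pairing of the summands. Positivity means that $\det B<1$. Acting by $SL_2(\R)\times SL_2(\R)$, we can arrange that $B$ has operator norm less than $1$ if $\det B\ge0$, and that $B$ is a multiple of $\re(dx\wedge dy)$ if $\det B<0$. In both cases $\omega_p$ tames $i$, and a smooth chart with this derivative straightens the two branches.

The \emph{components} $C_1,\dots,C_n$ of $C$ are the closures of the connected components of $C-P$, oriented by $\omega$. We call $C$ \emph{negative definite} if the matrix $Q=(C_v\cdot C_w)$ is negative definite. The off--diagonal entries of $Q$ are nonnegative, and therefore \cite[Corollary~3.4]{GS}
\begin{equation}\label{e:positive}
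-Q^{-1}\oma\in(\R^+)^n\quad\text{for all }\oma\in(\R^+)^n .
\end{equation}

Let $(S,0)\subset(\bfc^m,0)$ be a normal surface singularity (a smooth point is allowed), and let $\rho=\sum|w_l|^2$, where the $w_l$ are the coordinates of $\bfc^m$. The \emph{link} is a small positive level set of $\rho$ on $S$, and its Milnor fillable contact structure is $\xi_M=\ker d^c\rho$. Any Milnor fiber of $(S,0)$ is a Stein filling, hence a strong filling, of $\xi_M$. The complex conjugate singularity has the same oriented link, with contact structure $\overline{\xi_M}$.

Suppose now that $C$ is a compact connected negative definite complex curve in a smooth complex surface $N$. By Grauert's criterion \cite{Gr}, after shrinking $N$ there is a resolution $\pi\colon(N,C)\to(S,0)$ of a normal surface singularity with $\pi^{-1}(0)=C$. By \eqref{e:positive} there is a divisor $D=\sum m_vC_v$ with $m_v>0$ and $D\cdot C_v<0$ for all $v$. The bundle $\mathcal O(-D)$ is ample on $C$, hence ample relative to $\pi$. After replacing $D$ by a multiple and shrinking $N$, we therefore have holomorphic functions $g_0,\dots,g_k$ on $N$ such that
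\begin{equation}\label{e:ample}
g_0,\dots,g_k\text{ generate }\mathcal O(-D)\quad\text{and}\quad[g_0:\dots:g_k]\colon N\to\CP^k\text{ is an immersion.}
\end{equation}
(Relative very ampleness gives an embedding into the product of $S$ and a projective space. Appending the products $w_lg_j$ to the list gives \eqref{e:ample}.)

\section{Convex neighborhoods of singular curves}\label{sec:convex}

In this section we prove Theorem~\ref{t:convex}. We first put a complex structure on a neighborhood of $C$.

\begin{lem}\label{l:model}
A symplectic curve $C\subset(X,\omega)$ has an open neighborhood $N$ with the structure of a complex surface, tamed by $\omega$, in which $C$ is a complex curve. The holomorphic charts are $C^1$ charts of $X$, and they are smooth outside a finite set $P\subset C$.
\end{lem}

\begin{proof}
Enlarge $P$ so that it meets every component, using Darboux charts at the new points. A $C^1$ diffeomorphism between smooth manifold pairs can be approximated in the strong $C^1$ topology by smooth diffeomorphisms of pairs \cite[Chapter~2, Section~3]{Hi}. Apply this to the chart at $p\in P$ on a punctured neighborhood of $p$, with $C^1$ error at most the square of the distance to $p$. The new chart is smooth away from $p$, is still $C^1$ at $p$ with the same derivative, and takes $C$ to the same complex curve. These charts define a complex structure near $P$, tamed by $\omega$.

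Extend it to an $\omega$--tame complex structure $J$ on the bundle $TX|_C$ which preserves $TC$ and is smooth over $C-P$. This is possible because the space of choices at a smooth point is contractible. Indeed, $J$ is block triangular for the splitting $TC\oplus TC^\omega$, and scaling its off--diagonal block to zero preserves tameness. Now $C-P$ is a Riemann surface.

After a linear change of coordinates, each branch of $C$ at a point of $P$ has an injective holomorphic parametrization $t\mapsto(t^m,h(t))$. Remove small disks $\{|t|<\delta\}$ from all branches. What remains of $C$ is a compact Riemann surface $\Sigma$, and each of its components has boundary. For any $k\in\Z$ the map
\begin{equation}\label{e:tube}
(t,w)\longmapsto\bigl(t^m,\,h(t)+t^kw\bigr)
\end{equation}
is a biholomorphism from a neighborhood of the circle $\{|t|=\delta,\ w=0\}$ onto its image. The images of $\partial/\partial\re w$ give a vector field $\nu$ along a collar of $\partial\Sigma$ which is nowhere tangent to $\Sigma$. Changing one of the integers $k$ by $1$ changes the relative normal Euler number of the corresponding component by $\pm1$. So we can choose these integers such that $\nu$ extends to a nowhere tangent field along all of $\Sigma$.

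The maps \eqref{e:tube} then extend to a smooth tubular neighborhood $\Sigma\times D^2_\epsilon\to X$ whose derivative along $\Sigma\times\{0\}$ takes $1,i\in T_0D^2_\epsilon$ to $\nu,J\nu$. The product complex structure on this tube agrees near $\partial\Sigma$ with the structure given by the charts, so together they define a complex structure near $C$. It equals $J$ along $C$, and hence it is tamed by $\omega$ near $C$.
\end{proof}

For the moment let $C=\bigcup C_v$ be any compact complex curve in a complex surface $N$. We shrink $N$ around $C$ whenever convenient. If $f_v$ is a reduced local equation of $C_v$ and $\omz\in(\R^+)^n$, put
\[
\eta_\omz=\sum_v z_v\,\frac{df_v}{f_v}.
\]
A change of local equations changes $\eta_\omz$ by a holomorphic form. Norms are taken in a fixed Hermitian metric.

\begin{lem}\label{l:pole}
The norm $|\eta_\omz|$ tends to infinity as one approaches $C$, locally uniformly along $C$ and uniformly for $\omz$ in compact subsets of $(\R^+)^n$.
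\end{lem}

\begin{proof}
Let $b\colon\widetilde N\to N$ be a sequence of point blow--ups over $C$ such that $b^{-1}(C)$ has normal crossings. Locally $b^{-1}(C)$ is $\{x=0\}$ or $\{xy=0\}$. Up to a bounded form, $b^*\eta_\omz$ is then $A\,dx/x$ or $A\,dx/x+B\,dy/y$ respectively, with $A,B\geq\min_v z_v$. So $|b^*\eta_\omz|$ tends to infinity. Since $b$ is proper, its derivative is bounded over compact sets, and the claim follows.
\end{proof}

Call a smooth function $\psi\colon N-C\to\R$ \emph{logarithmic} if, for some $\omz\in(\R^+)^n$, the form $d\psi-\re\eta_\omz$ is bounded near each point of $C$. Then $\psi-\sum z_v\log|f_v|$ is locally bounded, so $\psi\to-\infty$ along $C$. By Lemma~\ref{l:pole}, for $c\ll0$ the set
\[
U_c(\psi)=C\cup\{\psi\le c\}
\]
is compact and contains no critical point of $\psi$. These sets form a neighborhood basis of $C$. Logarithmic functions form a convex set, and the estimates are uniform along a segment in it. Hence any two such neighborhoods differ by an isotopy supported away from $C$.

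A \emph{regular neighborhood} of a symplectic curve $C\subset X$ is a set $U_c(\psi)$ of this kind, for a complex structure as in Lemma~\ref{l:model}, or its image under an isotopy of $X$ preserving $C$. For normal crossings, the function \eqref{e:psi} below shows that the usual plumbed neighborhoods are regular.

\begin{defn}\label{d:adm}
A pair $(\psi,\lambda)$, consisting of a smooth real function and a smooth real $1$--form on $N-C$, is \emph{admissible} if
\begin{enumerate}
\item for some $\omz\in(\R^+)^n$, the form $d\psi+i\lambda-\eta_\omz$ is bounded near each point of $C$, and
\item $d\lambda$ extends continuously over $C$, and the extension tames the complex structure along $C$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:adm}
Suppose that $C$ is connected and negative definite, and let $(S,0)$ be the singularity obtained by contracting it. If $(\psi,\lambda)$ is admissible and $c\ll0$, then $\lambda$ restricts to a positive contact form on $\partial U_c(\psi)$. The resulting contact manifold is isomorphic to the link of $(S,0)$ with the structure $\xi_M$.
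\end{prop}

\begin{proof}
The kernel of a nonzero $(1,0)$--covector $\eta$ is a complex line, on which $d\lambda$ is positive near $C$. By compactness there is $\epsilon>0$ such that $\re\eta\wedge\im\eta\wedge d\lambda\ge\epsilon|\eta|^2\,\mathrm{vol}$ for all such $\eta$ near $C$. Cover $C$ by finitely many charts. Condition (1) gives a constant $K$ such that in each of them
\begin{equation}\label{e:estimate}
d\psi\wedge\lambda\wedge d\lambda\ \ge\ \bigl(\epsilon|\eta_\omz|^2-K|\eta_\omz|-K\bigr)\,\mathrm{vol}.
\end{equation}
By Lemma~\ref{l:pole} this is positive near $C$, which proves the first assertion.

Admissible pairs form a convex set, and the constants in \eqref{e:estimate} can be chosen uniformly along a segment. So for $c\ll0$ a segment of admissible pairs gives a smooth family of closed contact manifolds. By Gray's theorem it is enough to prove the second assertion for one pair.

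With the functions of \eqref{e:ample}, let $\psi_0=\frac12\log\sum|g_j|^2$. Locally this is $\sum m_v\log|f_v|$ plus a smooth function, and $dd^c\psi_0$ is the pullback of a Fubini--Study form by an immersion. So $(\psi_0,d^c\psi_0)$ is admissible, and $\psi_0$ is strictly plurisubharmonic on $N-C$. Consider
\[
\psi_s=(1-s)\psi_0+s\log(\rho\circ\pi),\qquad 0\le s\le1.
\]
Blow up points over $C$ until the ideal generated by the functions $w_l\circ\pi$ becomes invertible. On the new surface all $\psi_s$ are logarithmic along the total transform of $C$. By Lemma~\ref{l:pole}, for $c\ll0$ the sets $\{\psi_s=c\}$ form a smooth family of compact regular level sets. The function $\log\rho$ is plurisubharmonic, so $\psi_s$ is strictly plurisubharmonic for $s<1$. For $s=1$ the level set is the link. Hence $d^c\psi_s$ is a positive contact form on $\{\psi_s=c\}$ for every $s$, and it defines $\xi_M$ when $s=1$. A second application of Gray's theorem completes the proof.
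\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Take $N$ from Lemma~\ref{l:model}. In holomorphic charts $\omega$ is continuous, and it is smooth outside $P$. By Proposition~\ref{p:adm} it suffices to find an admissible pair with $d\lambda=\omega$.

Let $a_v=\int_{C_v}\omega>0$, and use \eqref{e:positive} to find $\omz\in(\R^+)^n$ with $-2\pi Q\omz=\oma$. Let $s_v$ be the section of $\mathcal O(C_v)$ defining $C_v$, choose Hermitian metrics on these bundles, and put
\[
\psi=\sum_v z_v\log|s_v|.
\]
By the Poincar\'e--Lelong formula, $dd^c\psi$ extends from $N-C$ to a smooth closed form $\kappa$ on $N$, and $\int_{C_v}\kappa=-2\pi(Q\omz)_v=a_v$.

We claim that near $C$ we have $\omega-\kappa=d\beta$ on $N-P$, with $\beta$ smooth and bounded. Near $p\in P$ the form $\omega$ has a primitive which is smooth on $X$, and $\kappa$ has a primitive which is smooth in the holomorphic chart. Both are bounded and smooth away from $p$. Cutting off their differences gives a bounded form $\beta_0$ such that $\omega-\kappa-d\beta_0$ vanishes near $P$. The latter is therefore a smooth closed form on $N$. Since $\beta_0$ is bounded, Stokes' theorem gives $\int_{C_v}d\beta_0=0$, so this closed form has integral zero over every $C_v$. It is thus exact on a neighborhood which deformation retracts onto $C$, and the claim follows.

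Put $\lambda=d^c\psi+\beta$. Then $d\lambda=\omega$, and $d\psi+i\lambda=2\partial\psi+i\beta$ differs from $\eta_\omz$ by a bounded form. So $(\psi,\lambda)$ is admissible, and we may take $U_C=U_c(\psi)$ for any $c\ll0$. Note that $\psi$ and $\lambda$ are smooth on $N-C$ for the original smooth structure of $X$.
\end{proof}

\section{Invariant contact forms on the link}\label{sec:inv}

We now apply Proposition~\ref{p:adm} to a second admissible pair, which is invariant under local circle actions. It is a version of the plumbed model of \cite{GS}, built inside a resolution.

Let $(N,C)$ be a resolution of a normal surface singularity such that $C$ has normal crossings; a component may cross itself. At each node choose holomorphic coordinates $(x,y)$ with $C=\{xy=0\}$, defined on disjoint bidisks of radius $2$. When discussing a node we take $\{y=0\}\subset C_v$ and $\{x=0\}\subset C_w$, where possibly $v=w$. Let $\Sigma_v$ be the part of $C_v$ outside the open unit bidisks, and let $d_v$ be the number of its boundary circles.

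Identify a tube around $\Sigma_v$ with a disk bundle in a Hermitian line bundle over $\Sigma_v$, by a map whose derivative along the zero section is complex linear. We require that near a boundary circle $\{|x|=1,\ y=0\}$ the projection is $x$ and $y$ is a unitary fiber coordinate, and symmetrically for the other branch. Let $r$ be the fiber norm, and let $e_v$ be the Euler number of the bundle relative to these boundary trivializations. Then $e_v$ is $C_v\cdot C_v$ minus twice the number of nodes of $C_v$, so for any vector $\omz$
\begin{equation}\label{e:Qz}
(Q\omz)_v=e_vz_v+\sum z_w .
\end{equation}
Here the sum has one term for each boundary circle of $\Sigma_v$, and $w$ labels the other branch of the corresponding node. Fix $\omz$ by the equations
\begin{equation}\label{e:weights}
(Q\omz)_v=-(d_v+1)\quad\text{for all }v.
\end{equation}
Its entries are positive by \eqref{e:positive}.

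Choose a connection form $\Theta_v$ on the unit circle bundle over $\Sigma_v$ which equals $d\arg y$ near each boundary circle. We regard $d\Theta_v$ as a form on $\Sigma_v$; its integral is $-2\pi e_v$. Choose a $1$--form $\gamma_v$ on $\Sigma_v$ which equals $(z_w+|x|^2)\,d\arg x$ near each boundary circle. By Stokes' theorem, \eqref{e:Qz} and \eqref{e:weights},
\[
\int_{\Sigma_v}(z_v\,d\Theta_v+d\gamma_v)=-2\pi\Bigl(e_vz_v+\sum(z_w+1)\Bigr)=2\pi .
\]
The integrand is positive near the boundary. So after changing $\gamma_v$ in the interior we may assume that $z_v\,d\Theta_v+d\gamma_v$ is a positive area form.

Fix, once and for all, a smooth function $\ell\colon\R^+\to\R$ with $\ell=\log$ near $0$, $\ell'>0$ on $(0,\frac12)$ and $\ell=0$ on $[\frac12,\infty)$. Near $C$ define
\begin{align}
\psi&=\begin{cases}
z_v\log r&\text{over }\Sigma_v,\\
z_v\,\ell(|y|)+z_w\,\ell(|x|)&\text{in a unit bidisk,}
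\end{cases}\label{e:psi}\\
\lambda&=\begin{cases}
(z_v+r^2)\,\Theta_v+\gamma_v&\text{over }\Sigma_v,\\
(z_v+|y|^2)\,d\arg y+(z_w+|x|^2)\,d\arg x&\text{in a unit bidisk.}
\end{cases}\label{e:lambda}
\end{align}
By our choices near $\partial\Sigma_v$, the formulas fit together smoothly.

\begin{lem}\label{l:invadm}
The pair $(\psi,\lambda)$ is admissible.
\end{lem}

\begin{proof}
In a bidisk both conditions are immediate. Over $\Sigma_v$ the form $d\lambda$ extends smoothly. Along the zero section it is the direct sum of $z_v\,d\Theta_v+d\gamma_v$ and twice the area form of the fiber. Both summands of the tangent space are complex lines, so $d\lambda$ tames the complex structure there.

If $u$ is a local unitary fiber coordinate, then $d\psi+i\lambda-z_v\,du/u$ is bounded. The derivative of $u$ is complex linear along $\Sigma_v$. Hence $u=hf_v+R$, where $h$ is smooth and nowhere zero, $R=O(|f_v|^2)$ and $dR=O(|f_v|)$. It follows that $du/u-df_v/f_v=d\log(h+R/f_v)$ is bounded.
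\end{proof}

For $c\ll0$ put $Y=\{\psi=c\}$ and $\alpha=\lambda|_Y$. We call $(Y,\alpha)$ a \emph{model} of the link. By Proposition~\ref{p:adm}, $\ker\alpha$ is isomorphic to $\xi_M$. The model is made of pieces of two kinds.
\begin{itemize}
\item For each component there is a principal circle bundle $M_v\to\Sigma_v$, of radius $r=e^{c/z_v}$. On $M_v$ the form $\alpha$ is invariant, and it takes the constant value $k_v=z_v+e^{2c/z_v}$ on the generator of the action.
\item For each node $p$ there is a piece $T_p\cong[0,1]\times T^2$. Its coordinates are $\theta=(\arg x,\arg y)$ and a parameter $t$ on the arc $z_v\ell(|y|)+z_w\ell(|x|)=c$ in the $(|x|,|y|)$--square. On $T_p$ we have $\alpha=a(t)\,d\theta_1+b(t)\,d\theta_2$. The subset $T_p\subset\bfc^2$ and this form depend only on $z_v$, $z_w$ and $c$.
\end{itemize}
This is the plumbing decomposition of the link, with its separating tori thickened. Popescu-Pampu proved that for the minimal normal crossings resolution the plumbing decomposition is determined up to isotopy by the oriented link. In our notation his result reads as follows.

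\begin{thm}[{\cite[Section~9, in particular Theorem~9.7]{PP}}]\label{t:PP}
Suppose that $Y$ and $Y'$ come from the minimal normal crossings resolutions of two normal surface singularities. Then every orientation preserving diffeomorphism $Y\to Y'$ is isotopic to one which maps the pieces $T_p$ onto the pieces $T'_p$ and the pieces $M_v$ onto the pieces $M'_v$, for suitable labelings, and takes unoriented circle fibers of $M_v$ to fibers of $M'_v$. \qed
\end{thm}

\begin{prop}\label{p:straighten}
Let $(Y,\alpha)$ and $(Y',\alpha')$ be models built from minimal normal crossings resolutions, with the same value of $c$. For every orientation preserving diffeomorphism $\varphi\colon Y\to Y'$, the contact structure $\ker\varphi^*\alpha'$ is isotopic to $\ker\alpha$ or to $\overline{\ker\alpha}$.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is as in Theorem~\ref{t:PP}. Name the coordinates at the nodes of $C'$ so that $\varphi$ takes the end $|x|=1$ of each $T_p$ to the end $|x|=1$ of $T'_p$.

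\emph{Step 1: orientations of the fibers.} Let $\epsilon_v=\pm1$ record whether $\varphi$ preserves the orientation of the fibers of $M_v$. The oriented fibers of the two bundles adjacent to $T_p$ are the two coordinate circles of $T^2$. So $\varphi$ acts on $H_1(T_p)$ by the diagonal matrix with entries $\epsilon_w,\epsilon_v$. Since $\varphi$ preserves both the orientation and the ends of $T_p$, we get $\epsilon_v\epsilon_w=1$. As $C$ is connected, all the $\epsilon_v$ are equal.

Conjugating the complex structure, the coordinates and the line bundles, and changing the signs of $\Theta'_v$ and $\gamma'_v$, exhibits $(Y',-\alpha')$ as a model for the conjugate singularity. This preserves the orientation of $Y'$ and reverses all fibers. So it suffices to treat the case in which all $\epsilon_v=1$, and to show that $\ker\varphi^*\alpha'$ is then isotopic to $\ker\alpha$.

\emph{Step 2: the weights agree.} Now $\varphi\colon M_v\to M'_v$ preserves the orientations of base and fiber, and in coordinates it acts as the identity on the homology of each boundary torus. Hence $e_v=e'_v$. Since $\varphi$ also preserves adjacency of the pieces, \eqref{e:Qz} and \eqref{e:weights} give $\omz=\omz'$. Therefore $k_v=k'_v$, and the coordinates identify $(T_p,\alpha)$ with $(T'_p,\alpha')$.

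\emph{Step 3: a normal form for $\varphi$.} The orientation preserving diffeomorphisms of the circle deformation retract onto the rotations. So we can isotope $\varphi|_{M_v}$, through fiber preserving maps, to be $S^1$--equivariant. Next isotope the induced map $\Sigma_v\to\Sigma'_v$ to be the identity in coordinates near the boundary, and lift this isotopy equivariantly. Near each boundary torus $\varphi|_{M_v}$ is now a gauge transformation, given by a map from an annulus to $S^1$. This map is null--homotopic because $\varphi$ acts trivially on the homology of the torus. A further equivariant isotopy therefore makes $\varphi|_{M_v}$ the identity in coordinates near $\partial M_v$.

Extend these isotopies to $Y$. By uniqueness of collars we may assume that $\varphi|_{T_p}$ is a diffeomorphism of $[0,1]\times T^2$ equal to the identity near the boundary. Such a diffeomorphism is isotopic rel boundary to a level preserving one \cite[Lemma~3.5]{Wa}, that is, to a loop in the identity component of $\mathrm{Diff}(T^2)$. That group deformation retracts onto the translations \cite{EE}. So we may assume that
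\[
\varphi(t,\theta)=(t,\theta+g_p(t))\quad\text{on }T_p,
\]
where $g_p\colon[0,1]\to T^2$ vanishes near the endpoints. The loop $g_p$ need not be contractible.

\emph{Step 4: interpolation.} We claim that $\alpha_s=(1-s)\alpha+s\varphi^*\alpha'$ is a contact form for every $s\in[0,1]$.

On $T_p$ we have $\varphi^*\alpha'=\alpha+h(t)\,dt$ for some function $h$. Thus $d\alpha_s=d\alpha$. Since $dt\wedge d\alpha=0$, it follows that $\alpha_s\wedge d\alpha_s=\alpha\wedge d\alpha>0$.

On $M_v$ both $\alpha$ and $\varphi^*\alpha'$ are invariant and take the value $k_v$ on the generator. Hence their differentials are pulled back from $2$--forms $\sigma_0,\sigma_1$ on $\Sigma_v$. These are positive area forms, because both contact forms are positive. Therefore
\[
\alpha_s\wedge d\alpha_s=k_v\,\Theta_v\wedge\bigl((1-s)\sigma_0+s\sigma_1\bigr)>0 .
\]
This proves the claim, and Gray's theorem gives the required isotopy.
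\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:isotopy}]
Milnor fillable structures are symplectically fillable, hence tight. So if $Y=S^3$ both statements follow from Eliashberg's uniqueness theorem \cite{El}. Otherwise $\xi$ and $\xi'$ come from points which are not smooth. By Lemma~\ref{l:invadm} and Proposition~\ref{p:adm}, $(Y,\xi)$ and $(Y,\xi')$ are isomorphic to models built from the minimal normal crossings resolutions, with a common value of $c$. The identity of $Y$ becomes an orientation preserving diffeomorphism between the models, and Proposition~\ref{p:straighten} gives (1).

For (2), a subgroup $G\subset SU(2)$ preserves a $2$--sphere of orthogonal complex structures on $\bfc^2$, which contains $i$ and $-i$. Their complex tangencies form a connected family of contact structures on $S^3/G$ containing $\xi_M$ and $\overline{\xi_M}$. Together with (1), this proves one direction.

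Conversely, let $W$ be the compact part of the minimal resolution bounded by the link $(Y,\xi)$. By Bogomolov and de Oliveira \cite{BO}, a small deformation $J$ of its complex structure is Stein. Then $J$ and $-J$ are Stein structures inducing $\xi$ and $\overline\xi$ up to isotopy. By Lisca and Mati\'c \cite{LMa}, Stein structures on $W$ which induce isotopic contact structures have the same first Chern class. So if $\xi$ is isotopic to $\overline\xi$, then $c_1(W)$ vanishes on every exceptional component $C_v$. Adjunction gives $2p_a(C_v)-2=C_v\cdot C_v<0$, so each $C_v$ is a smooth rational curve of square $-2$. The singularity is therefore a rational double point, that is, $\bfc^2/G$ with $G\subset SU(2)$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{sec:proof}

It remains to combine the two steps with the gluing of symplectic manifolds along hypersurfaces of contact type \cite{Et}.

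\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(\psi,\lambda)$ be the pair constructed in the proof of Theorem~\ref{t:convex}, for the complex structure used to define $X_1$. There are $c_0\ll0$ and an isotopy $h_t$ of $X$ preserving $C$ with $X_1=h_1(U_{c_0}(\psi))$. For $c\ll c_0$ the convex neighborhood $U_C=U_c(\psi)$ misses all the hypersurfaces $h_t(\partial U_{c_0}(\psi))$. Cutting off the isotopy near $U_C$ shows that $X_1-\interior U_C$ is a collar of $\partial X_1$.

Using this collar, regard $\varphi$ as a map $\partial Z_1\to\partial U_C$. Then $Z_\varphi$ is diffeomorphic to $Z_1\cup_\varphi(X-\interior U_C)$ by a map which is the identity on $X-\interior X_1$. This remains true after an isotopy of $\varphi$.

Let $\alpha_1$ be the contact form on $\partial Z_1$ given by the strong filling. Both $\ker\alpha_1$ and $\ker\varphi^*\lambda$ are Milnor fillable, the latter by Theorem~\ref{t:convex}. By Theorem~\ref{t:isotopy}(1) we can isotope $\varphi$ so that $\varphi^*\lambda=g\alpha_1$ for a nowhere vanishing function $g$. If $g<0$, replace $(\Omega,\alpha_1)$ by $(-\Omega,-\alpha_1)$; this is again a strong filling, with the same orientation. So we may assume that $g>0$.

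Choose $0<\epsilon<\min g$, and attach to $(Z_1,\epsilon\Omega)$ the collar
\[
\{(t,q)\in\R\times\partial Z_1\mid \epsilon\le t\le g(q)\}
\]
with the symplectic form $d(t\alpha_1)$. The result is a strong filling, diffeomorphic to $Z_1$, whose boundary contact form is $g\alpha_1=\varphi^*\lambda$. The Liouville flows identify a neighborhood of its boundary, and a neighborhood of the boundary of $X-\interior U_C$, with the two sides of one hypersurface in the symplectization of this contact form. The two symplectic forms therefore fit together to a symplectic form on $Z_\varphi$, which equals $\omega$ on $X-\interior X_1$.
\end{proof}

\begin{rem}
The hypothesis on $Z_1$ is also necessary. Take $X_1=U_C$, and let $Z_1$ be any compact oriented $4$--manifold glued in by some $\varphi$. If $\omega$ extends symplectically from $X-\interior U_C$ over $Z_1$, then the extension restricts to $d\varphi^*\lambda$ on $\partial Z_1$. This makes $Z_1$ a strong filling of a Milnor fillable structure. Thus the existence of an extension depends only on the oriented diffeomorphism type of $Z_1$. We make no claim about the uniqueness of the extension.
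\end{rem}

\section{Two examples}\label{sec:ex}

The first example shows that different gluing maps can produce different manifolds. We choose one simple enough that it can also be understood as a symplectic sum \cite{Go}.

\begin{exa}\label{ex:gluing}
Take an irreducible curve of bidegree $(4,6)$ in $\CP^1\times\CP^1$ whose singularities are $14$ nodes, and let $X$ be the blow--up at the nodes. The proper transform $C$ is a torus of square $-8$ whose homology class has divisibility $2$. Let $Z_1$ be the complement of an open tubular neighborhood of a smooth curve of bidegree $(2,2)$ in $\CP^1\times\CP^1$. This is a Milnor fiber of the cone over an elliptic curve of degree $8$.

The groups $H_1(X-\interior X_1)$ and $H_1(Z_1)$ are both $\Z/2$, generated by the fiber of the boundary circle bundle $Y\to T^2$. A bundle isomorphism $\varphi$ therefore gives two homomorphisms $H_1(Y)\to\Z/2$, both nonzero on the fiber. By the Mayer--Vietoris sequence, $H_1(Z_\varphi)$ is $\Z/2$ if they agree and is $0$ otherwise. Gauge transformations $T^2\to S^1$ act transitively on the four homomorphisms which are nonzero on the fiber. Hence both cases occur.
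\end{exa}

The second example shows that negative intersections cannot be allowed.

\begin{proof}[Proof of Theorem~\ref{t:negative}]
\emph{The configuration.} The Kummer surface of a product of elliptic curves is a K\"ahler $K3$ surface containing a chain $R',A,R,B$ of smooth rational curves of square $-2$. After a small isotopy of $A$ and $B$ \cite[Lemma~2.3]{Go}, a disk $\Delta\subset R$ containing the points $a=A\cap R$ and $b=B\cap R$ has a symplectic product neighborhood $\Delta\times D^2$, disjoint from $R'$, in which $A$ and $B$ are the fibers over $a$ and $b$. Blow up two standard balls of the same small radius $\delta$, centered at $(a,0)$ and $(b,0)$. This gives $X$, with exceptional spheres $E_1,E_2$ of equal area. The proper transforms $C_1$ of $A$ and $C_3$ of $B$ are disjoint symplectic spheres in the classes $A-E_1$ and $B-E_2$.

Let $\tau\subset\Delta$ be an embedded arc from $a$ to $b$ which is radial near its ends. The Lagrangian annulus $\tau\times\{|w|=\delta\}$ meets the two closed balls exactly in its boundary circles. These are Hopf circles, which the blow--up collapses to the points $C_1\cap E_1$ and $C_3\cap E_2$. Near either point there are toric Darboux coordinates $(u,v)\in\bfc^2$ in which the two spheres are the axes and the image of the annulus is $\{u=\bar v\}$. So the annulus becomes a smooth Lagrangian sphere $C_2$ meeting each of $C_1,C_3,E_1,E_2$ transversely in one point.

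The class of $C_2$ is a combination of $E_1$ and $E_2$, because $C_2$ lies in the blow--up of $\Delta\times D^2$. Since its area is zero, we can orient it so that $[C_2]=E_1-E_2$. A small perturbation of the symplectic form makes $C_2$ symplectic with this orientation \cite[Lemma~1.6]{Go} and keeps $C_1,C_3$ symplectic. The three spheres have squares $-3,-2,-3$, and
\[
C_1\cdot C_2=1,\qquad C_2\cdot C_3=-1 .
\]
Reversing the orientation of $C_3$ shows that a plumbed neighborhood $X_1$ is diffeomorphic to the minimal resolution $W$ of $\frac1{12}(1,5)$, with boundary $L(12,5)$. The meridian of $C_1$ generates $\pi_1(\partial X_1)$ and bounds a disk in $R'$, so $X-\interior X_1$ is simply connected.

\emph{The surgered manifolds.} Let $Z_1$ be the Milnor fiber of the $\mathbb Q$--Gorenstein smoothing of $\frac1{12}(1,5)$. It is a free quotient of the $A_5$ Milnor fiber by $\Z/2$, and $b_2(Z_1)=2$. By Lisca's classification \cite{Li}, up to orientation preserving diffeomorphism and blow--up the link has two symplectic fillings. They correspond to the zero continued fractions $(1,2,1)$ and $(2,1,2)$ bounded by $12/7=[2,4,2]$, and they have $b_2=3$ and $b_2=2$. Smoothing the nodes of the exceptional curve of $W$ gives a symplectic sphere of square $-4$, and its rational blowdown is a filling with $b_2=2$. So $Z_1$ is diffeomorphic to this rational blowdown of $W$.

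By \cite{Bo}, the mapping class group of $L(12,5)$ is generated by the maps induced by complex conjugation and by interchanging the coordinates of $\bfc^2$. Both extend over $W$. Hence, for every $\varphi$, the manifold $Z_\varphi$ is the rational blowdown of $X$ along a smooth sphere $F\subset X_1$ of square $-4$. It is simply connected, since $\pi_1(\partial Z_1)\to\pi_1(Z_1)$ is onto. The class $k[C_1]+l[C_2]-m[C_3]$ has square
\[
-\bigl(2k^2+2m^2+(k-l)^2+(l-m)^2\bigr),
\]
and this equals $-4$ only for $k=l=m=\pm1$. Thus $[F]=\pm(A-B)$.

By the rational blowdown formula \cite[Section~8]{FS}, every Seiberg--Witten basic class of $Z_\varphi$ comes from a basic class $K$ of $X$ with $K\cdot F=\pm2$. The basic classes of $X$ are $\pm E_1\pm E_2$, and all of them vanish on $A-B$. So $Z_\varphi$ has no basic classes. Since $b_2^+(Z_\varphi)=3$, Taubes' theorem \cite{Ta} excludes a symplectic form inducing the given orientation. With the opposite orientation we have $b_1=0$ and $b_2^+=20$. Then $1-b_1+b_2^+$ is odd, so there is not even an almost complex structure.
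\end{proof}

\end{document}
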